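# Solution sets of random linear programs: limit laws when all the data are estimated, and hardness of the Hausdorff limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Bunea and Niles-Weed proved a limit law for the optimal set of a linear program with a random right-hand side. They asked whether the resulting limit of the Hausdorff distance can be computed in polynomial time. We extend their theorem to programs whose constraint matrix, right-hand side and cost are all random, with no uniqueness or nondegeneracy assumption.

The plug-in optimal set is then inconsistent in general. We give a polynomial-time estimator that converges at the rate of the data, obeys a functional limit law, and yields a confidence polytope for all optimal solutions with exact asymptotic level. It requires only that the optimal set be nonempty and bounded.

Finally, we answer the computational question negatively, unless P = NP. The Hausdorff limit and its quantiles are NP-hard to approximate within $2^{N^{1-\delta}}$, where $N$ is the input length, and within $p^{1/2-\delta}$ for optimal transport on $p$ points.

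## 1. Setting and previous work

For $\theta=(A,b,c)\in\mathbb R^{k\times m}\times\mathbb R^k\times\mathbb R^m$, let $X(\theta)$ and $Y(\theta)$ be the optimal sets of
$$\min\{\langle c,x\rangle: Ax=b,\ x\ge0\},\qquad \max\{\langle b,y\rangle: A^\top y\le c\}.$$
Fix $\theta$ and write $X=X(\theta)$, $Y=Y(\theta)$. We observe $\theta_n=(A_n,b_n,c_n)$ with
$$Z_n:=r_n(\theta_n-\theta)\Rightarrow Z=(E,G,H),\qquad r_n\to\infty. \tag{1}$$
The letters $(E,G,H)$ also denote the components of a deterministic direction $z$. We write $|\cdot|$ for the Euclidean norm, $\rho$ for the Hausdorff distance, $h_K$ for the support function of $K$, and $\Pi_K$ for the projection onto $K$. The standing assumption of [1] is:

**(S)** $A$ has rank $k$, some $x>0$ satisfies $Ax=b$, and $X$ is nonempty and bounded.

**Random right-hand side.** Klatt, Munk and Zemel [2] obtained limit laws for selections from $X(\theta_n)$ and showed that $\rho(X(\theta_n),X)=O_P(r_n^{-1})$. The main theorem of Liu, Bunea and Niles-Weed [1, §5] states that, under (S) and with $A_n=A$ and $c_n=c$,
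$$r_n(h_{X(\theta_n)}-h_X)\Rightarrow g_G\ \text{ in } C(\mathbb S^{m-1}),\qquad r_n\,\rho(X(\theta_n),X)\Rightarrow\omega(G):=\|g_G\|_\infty. \tag{2}$$
Here $g_G(\alpha)$ is given by an auxiliary linear program. They pose the polynomial-time computation of $\omega(G)$ as an open problem. Their confidence set [1, §6] covers at least one optimal solution. In later work [3] they construct estimators with Gaussian limits, assuming (S), a unique solution, and known $A$ and $c$.

**All data random.** Voronin [4] and Budanova and Mbakop [5] treat estimation and inference for the optimal *value* without constraint qualifications. Hsieh, Shi and Shum [6] obtain conservative confidence sets for a solution by inverting a test with complementarity constraints. The general set estimators of Chernozhukov, Hong and Tamer [7] lose a diverging factor in the rate unless an extra condition holds. Directional derivatives of isolated solutions are classical; see [8].

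**Complexity.** König [9] studied the complexity of the Hausdorff distance between two arbitrary polytopes. Li, Liu and You [10] proved APX-hardness for Lipschitz constants of parametric quadratic programs. Neither concerns $\omega$, which is a derivative at one right-hand side in a given or random direction.

To my knowledge, no limit law was known for a non-singleton optimal set when $(A,b,c)$ are all random, and the question in [1] was open.

## 2. Results

### Why (2) has to be reformulated

Take $X=\{x\ge0:x_1+x_2=1\}$ and $c=0$.

* If $c_n=H/r_n$ with $H$ standard Gaussian, then $X(\theta_n)$ is a random endpoint of $X$. So the plug-in set needs a random centring.
* If $A_n=(1+\zeta/r_n,\,1)$ with $\zeta\sim N(0,1)$, then $r_n(h_{X(\theta_n)}-h_X)(\alpha)\to-\zeta\alpha_1\mathbf 1\{\alpha_1>\alpha_2\}$ for $\alpha_1\ne\alpha_2$. This has no continuous extension, so convergence in $C(\mathbb S^1)$ fails.

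We therefore encode a compact convex set $K$ by
$$\Phi_K(u)=\max_{x\in K}\psi_u(x)=\tfrac12|u|^2-\tfrac12d(u,K)^2,\qquad \psi_u(x)=\langle u,x\rangle-\tfrac12|x|^2 .$$
This function determines $K$. We give $C(\mathbb R^m)$ the topology of locally uniform convergence.

### The plug-in set

A basis $I$ is a set of $k$ independent columns. It has a basic solution $x^I$ and reduced costs $s^I=c-A^\top A_I^{-\top}c_I$. Call it *optimal* if $x^I\ge0$ and $s^I\ge0$.

Assume (S) and fix a direction $z$. We show in §4.1 that the set $\mathcal B(z)$ of optimal bases at $\theta+tz$ is the same for all small $t>0$, and that
$$x^I(\theta+tz)=v_I(z)+t\,w_I(z)+O(t^2),\qquad I\in\mathcal B(z). \tag{3}$$
Let $X_z=\operatorname{conv}\{v_I(z):I\in\mathcal B(z)\}\subseteq X$. With $\pi=\Pi_{X_z}u$, put
$$\gamma_z(u)=\max\Big\{\big\langle u-\pi,\textstyle\sum_I\mu_Iw_I(z)\big\rangle:\ \mu\ge0,\ \sum_I\mu_I=1,\ \sum_I\mu_Iv_I(z)=\pi\Big\}.$$
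Write $X_n=X(\theta_n)$. With probability tending to one it is a nonempty polytope; otherwise set $X_n=\{0\}$.

**Theorem 1.** Assume (S) and (1), and let $L$ be a linear subspace containing every $\theta_n-\theta$. Suppose that one of the following holds.

* **(I)** $Z$ has a Lebesgue density on $L$.
* **(II)** $L=\{0\}\times\mathbb R^k\times L_c$ and $H$ has a density on $L_c$. The case $L_c=\{0\}$ is allowed, and $G$ is arbitrary.

Then:

**(a)** Jointly,
$$X_n\Rightarrow X_Z,\qquad r_n(\Phi_{X_n}-\Phi_{X_{Z_n}})\Rightarrow\gamma_Z\ \text{ in }C(\mathbb R^m),$$
$$r_n\,\rho(X_n,X_{Z_n})\Rightarrow\max_{d(u,X_Z)=1}|\gamma_Z(u)|,\qquad r_n\max_{x\in X_n}d(x,X)\Rightarrow\max_{I\in\mathcal B(Z)}d\big(w_I(Z),T_X(v_I(Z))\big),$$
where $T_X(v)$ is the tangent cone. If $X=\{x^*\}$, then $r_n(X_n-x^*)\Rightarrow\operatorname{conv}\{w_I(Z):I\in\mathcal B(Z)\}$.

**(b)** For every $z$,
$$X_z\subseteq\operatorname*{argmin}_{x\in X}\ \max_{y\in Y}\ \{\langle H,x\rangle+\langle y,G-Ex\rangle\}.$$
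In case (I) with $L\supseteq\{0\}\times\{0\}\times\mathbb R^m$, both sides at $z=Z$ are almost surely the same single point.

**(c)** In case (II), $X_z=\operatorname{argmin}_{x\in X}\langle H,x\rangle$ for $z\in L$, and
$$r_n(h_{X_n}-h_{X_{Z_n}})\Rightarrow g_Z\quad\text{in }C(\mathbb S^{m-1}).$$
To evaluate $g_z(\alpha)$, take any maximiser $v$ of $\langle\alpha,\cdot\rangle$ on $X_z$. Then $g_z(\alpha)=\langle\alpha,q\rangle$, where $q$ lexicographically minimises $(\langle c,q\rangle,\langle H,q\rangle,-\langle\alpha,q\rangle)$ subject to
$$Aq=G,\qquad q_i\ge0\ \text{ whenever }v_i=0. \tag{4}$$

**(d)** For rational $\theta,z,u$, the numbers $\Phi_{X_z}(u)$ and $\gamma_z(u)$ can be computed within $2^{-\ell}$ in time polynomial in $\ell$ and the input length.

When $A_n=A$ and $c_n=c$, we have $X_{Z_n}=X$, and (c) is the main theorem (2) of [1]. Case (I) covers every centred Gaussian limit, provided the errors $\theta_n-\theta$ lie in its support. Some condition on $Z$ is needed: in the example above, $c_n=((-1)^nr_n^{-2},0)$ gives $Z=0$, while $X_n$ oscillates.

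### A consistent estimator without (S)

Choose rational $\tau=\tau_n\asymp r_n^{-1/3}$.

1. Let $\hat B$ be the set of $i$ such that $x_i>\tau$ for some $(x,y)$ satisfying
$$x\ge0,\quad |(x,y)|_\infty\le\tau^{-1},\quad |A_nx-b_n|_\infty\le\tau^2,\quad A_n^\top y\le c_n+\tau^2\mathbf 1,\quad \langle c_n,x\rangle-\langle b_n,y\rangle\le\tau^2. \tag{5}$$
2. Start from $\hat R=\emptyset$ and scan the rows of $A_n$, restricted to the columns $\hat B$. Add row $j$ to $\hat R$ if the Gram determinant of the rows $\hat R\cup\{j\}$ exceeds $\tau$.
3. Output $\hat X_n=\{x\ge0:\ x_{\hat B^c}=0,\ (A_nx-b_n)_{\hat R}=0\}$.

This takes $m$ linear programs and $k$ determinants. Let $B$ be the union of the supports of the points of $X$. Let $R$ be the result of step 2 applied to $A$ and $B$ with threshold $0$.

**Theorem 2.** Assume only (1) and that $X$ is nonempty and bounded.

**(a)** We have
$$r_n(\Phi_{\hat X_n}-\Phi_X)\Rightarrow\tilde\gamma_Z\ \text{ in }C(\mathbb R^m),\qquad r_n\,\rho(\hat X_n,X)\Rightarrow\max_{d(u,X)=1}|\tilde\gamma_Z(u)|.$$
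Here, with $\pi=\Pi_Xu$,
$$\tilde\gamma_z(u)=\max\{\langle u-\pi,q\rangle:\ (Aq)_R=(G-E\pi)_R,\ q_{B^c}=0,\ q_i\ge0\text{ whenever }\pi_i=0\}.$$

**(b)** Let $\hat x_n$ and $x^\circ$ maximise $-\sum_i x_i\log x_i$ on $\hat X_n$ and on $X$. Then $r_n(\hat x_n-x^\circ)$ converges in law to a linear function of $Z$. In particular, the limit is centred Gaussian if $Z$ is.

**(c)** Put $\mathsf T(z,K)=\max_{x\in K}|(G-Ex)_R|_\infty$. Suppose the distribution function of $\mathsf T(Z,X)$ is continuous and strictly increasing at its $(1-\varepsilon)$-quantile. Let $Z^*$ be drawn from a weakly consistent estimate of the law of $Z$. Let $\hat q_n$ be the conditional $(1-\varepsilon)$-quantile of $\mathsf T(Z^*,\hat X_n)$, computed with $\hat R$ in place of $R$. Then
$$C_n=\{x\ge0:\ x_{\hat B^c}=0,\ |(A_nx-b_n)_{\hat R}|_\infty\le\hat q_n/r_n\}$$
satisfies
$$\mathbb P(X\subseteq C_n)\to1-\varepsilon,\qquad \rho(C_n,X)=O_P(r_n^{-1}).$$

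Each draw of $\mathsf T(Z^*,\hat X_n)$ costs at most $2k$ linear programs. The condition in (c) holds if $Z$ is centred Gaussian and $\mathsf T(Z,X)$ is not almost surely zero: $\mathsf T(\cdot,X)$ is a seminorm, and polar coordinates give it a positive density on $(0,\infty)$.

Part (b) gives a Gaussian limit of the kind obtained in [3], without uniqueness, Slater's condition or full rank, and with $A$ and $c$ estimated. As in [1–3], these statements hold for each fixed $\theta$. No uniformity in $\theta$ is claimed.

### The Hausdorff limit is intractable

Return to the setting of [1], where only $b$ is random. By (2), or by §4.3,
$$\omega(\xi)=\lim_{t\downarrow0}t^{-1}\rho\big(X(A,b+t\xi,c),X\big).$$
A *$\Gamma$-approximation* of $a\ge0$ is a number in $[a,\Gamma a]$.

**Theorem 3.** Fix $\delta,\varepsilon\in(0,\frac12)$, and consider either of these classes.

* **(a)** Rational programs of bit length $N$ satisfying (S), with $G\sim N(0,I_k)$. Put $\Gamma=2^{N^{1-\delta}}$.
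* **(b)** Optimal transport problems with $p$ support points in total, positive marginals and costs in $\{0,1\}$. Here $G$ is the Gaussian limit of the empirical marginals, when the source marginal is sampled or when both are sampled independently with equal sample sizes. Put $\Gamma=p^{1/2-\delta}$.

Given an instance and $\beta>0$, it is NP-hard to distinguish
$$\mathbb P(\omega(G)\le\beta)\ge1-\varepsilon\qquad\text{from}\qquad\mathbb P(\omega(G)>\Gamma\beta)\ge1-\varepsilon .$$
It is also NP-hard to $\Gamma$-approximate $\omega(\xi)$ for a given rational $\xi$.

Consequently, unless P = NP, no fixed quantile of $\omega(G)$ can be $\Gamma$-approximated in polynomial time. Unless NP ⊆ BPP, no polynomial-time sampler comes within total variation $1/3$ of a $\Gamma$-approximation of $\omega(G)$: comparing its output with $\Gamma\beta$ would decide the gap problem with $\varepsilon=0.01$.

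The factor in (a) is close to best possible. Fact (F4) below gives $|\xi|/\|A\|\le\omega(\xi)\le\chi(A)|\xi|$, and Cramer's rule gives $\|A\|\chi(A)\le2^{O(N)}$. For transport problems this ratio is polynomial in $p$.

## 3. Tools

We use four standard facts.

**(F1)** (Robinson [11].) If (S) holds at $\theta$, it holds on a neighbourhood. There the primal and dual optimal sets are nonempty and uniformly bounded, and limits of optimal pairs are optimal.

Indeed, boundedness of $X$ gives $y^0$ with $A^\top y^0<c$. Strictly feasible primal and dual points $x^0,y^0$ persist under small perturbations. An optimal pair $(x,y)$ is then bounded through the identity
$$\langle c-A^\top y^0,x\rangle+\langle c-A^\top y,x^0\rangle=\langle c,x^0\rangle-\langle b,y^0\rangle.$$

**(F2)** If $A$ has rank $k$ and $X$ is nonempty and bounded, then $X=\operatorname{conv}\{x^I:I\text{ optimal}\}$.

To see this, extend the support of a vertex of $X$ to a basis among the constraints that are tight at a dual optimal vertex.

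**(F3)** (Hoffman [12].) For each matrix $Q$ there is a constant $C_Q$ such that $d(x,\{x':Qx'\le q\})\le C_Q|(Qx-q)^+|$ whenever that set is nonempty.

**(F4)** Fix $A$ of full row rank, and fix $c$ such that optimal sets are nonempty and bounded for all feasible right-hand sides. Then for feasible $b',b''$,
$$\rho\big(X(A,b',c),X(A,b'',c)\big)\le\chi(A)|b'-b''|,\qquad\chi(A)=\max_{I\text{ basis}}\|A_I^{-1}\|.$$

Indeed, the optimal value is continuous and piecewise linear, so the optimal set is continuous by (F3). The segment $[b',b'']$ splits into finitely many intervals on whose interiors the optimal bases are constant. On each of them the points in (F2) move at speed at most $\chi(A)$.

The next lemma reads the Hausdorff distance from $\Phi$.

**Lemma 4.** Let compact convex sets $K_j$ and $K_j^0$ both converge to $K$, and let $0<t_j\to0$. If $(\Phi_{K_j}-\Phi_{K_j^0})/t_j\to\gamma$ locally uniformly, then
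$$\rho(K_j,K_j^0)/t_j\to\max_{d(u,K)=1}|\gamma(u)|.$$

*Proof.* We claim that if $r=\rho(K',K'')<1$, then
$$r=\max_{d(u,K'')=1}|d(u,K')-1|. \tag{6}$$
The right side is clearly at most $r$. Suppose $r>0$. Choose $x$ in one of the two sets at distance $r$ from the other. Let $y$ be its projection onto the other set, and let $\alpha=(x-y)/r$.

Then $\alpha$ is an outer normal at $y$ to the set containing $y$. Since the two support functions differ by at most $r$, it is also an outer normal at $x$ to the set containing $x$. If $x\in K''$, take $u=x+\alpha$; then $d(u,K')=1+r$. If $x\in K'$, take $u=y+\alpha$; then $d(u,K')=1-r$. In both cases $d(u,K'')=1$, which proves (6).

On $\{u:d(u,K_j^0)=1\}$ we have
$$\Phi_{K_j}(u)-\Phi_{K_j^0}(u)=\big(1-d(u,K_j)\big)\cdot\tfrac12\big(1+d(u,K_j)\big),$$
and the last factor tends to $1$ uniformly. These level sets converge in Hausdorff distance to $\{d(\cdot,K)=1\}$, as one sees by moving points along normal rays. Since $\gamma$ is continuous, (6) gives the result. ∎

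**Lemma 5.** Let $V_j\to V$ and $W_j\to W$ be matrices of the same size, let $0<t_j\to0$, and let $\Delta$ be the probability simplex. Suppose that each minor of $\binom{V_j}{\mathbf 1^\top}$ vanishes exactly when the corresponding minor of $\binom{V}{\mathbf 1^\top}$ does. Put $K_j=(V_j+t_jW_j)\Delta$ and $K_j^0=V_j\Delta$. Then, locally uniformly in $u$,
$$\frac{\Phi_{K_j}(u)-\Phi_{K_j^0}(u)}{t_j}\to\gamma(u):=\max\{\langle u-\pi,W\mu\rangle:\mu\in\Delta,\ V\mu=\pi\},\qquad \pi=\Pi_{V\Delta}u.$$

*Proof.* It suffices to prove convergence along every sequence $u_j\to u$. Uniformly in $\mu\in\Delta$,
$$\psi_{u_j}((V_j+t_jW_j)\mu)=\psi_{u_j}(V_j\mu)+t_j\langle u_j-V_j\mu,W_j\mu\rangle+O(t_j^2). \tag{7}$$
Let $\mu_j$ maximise the left side. The projection is jointly continuous in the point and the convex set, so every limit point $\mu$ of $(\mu_j)$ satisfies $V\mu=\pi$. Also $\psi_{u_j}(V_j\mu_j)\le\Phi_{K_j^0}(u_j)$. Hence the upper limit is at most $\gamma(u)$.

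Conversely, let $\mu$ attain $\gamma(u)$ and put $\pi_j=\Pi_{K_j^0}u_j$. Then $V_j\mu-\pi_j\to0$. Apply (F4), with zero cost, to the polytopes
$$\{\mu'\in\Delta:V_j\mu'=V_j\mu\}\quad\text{and}\quad\{\mu'\in\Delta:V_j\mu'=\pi_j\},$$
after deleting redundant rows. By the hypothesis on minors, the same rows can be deleted for every $j$, and the constants $\chi$ stay bounded. So there are $\mu_j\in\Delta$ with $\mu_j\to\mu$ and $V_j\mu_j=\pi_j$. Inserting them in (7) shows that the lower limit is at least $\gamma(u)$. ∎

We pass to limit laws by the extended continuous mapping theorem [13, Theorem 18.11]. By that theorem, it suffices to prove each convergence for deterministic $0<t_j\to0$ and $z_j\to z$, in place of $r_n^{-1}$ and $Z_n$, for all $z$ in a set that contains $Z$ almost surely.

## 4. Proof of Theorem 1

### 4.1 A fixed direction

Let $\mathcal P$ be the finite family of polynomials in $(A,b,c)$ consisting of $D_I=\det A_I$ and the coordinates of $D_Ix^I$ and $D_Is^I$, for all $k$-sets $I$. Their signs determine the optimal bases.

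Along $\theta+tz$ these signs are constant for small $t>0$, as in Jeroslow's asymptotic linear programming [14]. This defines $\mathcal B(z)$. For $I\in\mathcal B(z)$, the function $t\mapsto x^I(\theta+tz)$ is rational, and it is bounded as $t\downarrow0$ by (F1). This gives (3). By (F1) and (F2), $X(\theta+tz)\to X_z\subseteq X$.

### 4.2 Part (a) in case (I)

Regard each $P\in\mathcal P$ as the polynomial $z\mapsto P(\theta+z)$ on $L$. If it is nonzero, let $P^\flat$ be its lowest homogeneous part and $\operatorname{ord}P$ the degree of that part. Otherwise put $\operatorname{ord}P=\infty$.

Let $\Omega_0\subseteq L$ be the set where no $P^\flat$ vanishes. It is open and its complement is null. For $z\in\Omega_0$ and $z'$ near $z$ in $L$,
$$P(\theta+tz')=t^{\operatorname{ord}P}\big(P^\flat(z')+O(t)\big)$$
uniformly in $z'$. Thus the optimal bases at $\theta+tz'$ are exactly $\mathcal B(z)$ for all $(t,z')$ near $(0,z)$ with $t>0$.

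Call $I$ *tame* if $\operatorname{ord}D_I<\infty$ and every coordinate of $D_Ix^I$ has order at least $\operatorname{ord}D_I$. For $z\in\Omega_0$ every $I\in\mathcal B(z)$ is tame, since otherwise $x^I(\theta+tz)$ would be unbounded.

For tame $I$, cancelling $t^{\operatorname{ord}D_I}$ writes $x^I(\theta+tz)$ as a rational function of $(t,z)$ whose denominator has no zero on $\{0\}\times\Omega_0$. So its Taylor coefficients $v_I,w_I$ are rational functions without poles on $\Omega_0$, and the remainder in (3) is locally uniform there.

Form the matrix with columns $\binom{v_I(z)}1$, for $I$ tame. Remove from $\Omega_0$ the zeros of those minors of this matrix that do not vanish identically. The remaining set $\Omega$ is open and has null complement, so $\mathbb P(Z\in\Omega)=1$.

Now let $z_j\to z\in\Omega$ within $L$, and $0<t_j\to0$. For large $j$,
$$X(\theta+t_jz_j)=(V_j+t_jW_j)\Delta,\qquad X_{z_j}=V_j\Delta .$$
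Here $V_j$ has columns $v_I(z_j)$ for $I\in\mathcal B(z)$, and the columns $w_{I,j}$ of $W_j$ converge to $w_I(z)$. The hypothesis of Lemma 5 holds by the choice of $\Omega$. Lemmas 5 and 4 give the first three limits in (a).

For the fourth, the convex function $d(\cdot,X)$ attains its maximum over $X(\theta+t_jz_j)$ at one of the points $v_I(z_j)+t_jw_{I,j}$. For large $j$, the point $v_I(z_j)\in X$ has the same support as $v_I(z)$. Therefore $X$ agrees with $v_I(z_j)+T_X(v_I(z))$ in a ball of fixed radius about $v_I(z_j)$, and
$$d\big(v_I(z_j)+t_jw_{I,j},X\big)=t_j\,d\big(w_{I,j},T_X(v_I(z))\big).$$
This gives the fourth limit. If $X=\{x^*\}$, every column of $V_j$ equals $x^*$, so $(X(\theta+t_jz_j)-x^*)/t_j=W_j\Delta$. This gives the last assertion.

### 4.3 Parts (a) and (c) in case (II)

Now $A$ is fixed, so the reduced costs are linear in the cost vector and do not involve $b$. For every $H$, their signs at $c+tH$ are constant for small $t>0$. By (F2), the set
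$$X^H(b'):=X(A,b',c+tH)$$
does not depend on small $t>0$, simultaneously for all feasible $b'$. Comparing the finitely many vertices shows that $X^H(b')$ is the set of lexicographic minimisers of $(\langle c,x\rangle,\langle H,x\rangle)$. By (F4) it is Lipschitz in $b'$. In particular, $X_z=X^H(b)=\operatorname{argmin}_X\langle H,\cdot\rangle$.

If $H$ lies outside finitely many proper subspaces of $L_c$, the same signs hold at $c+tH'$ for all $H'$ near $H$ in $L_c$ and all small $t$. This is almost surely the case. For such $z$ and $z_j\to z$, we get $X_{z_j}=X_z$ for large $j$, and
$$\rho\big(X(\theta+t_jz_j),X(\theta+t_jz)\big)\le\chi(A)\,t_j|G_j-G|=o(t_j).$$
On bounded sets, all the functionals in (a) and (c) are Lipschitz for $\rho$ before rescaling. So we may take $z_j=z$. Part (a) then follows as in §4.2, with $V_j=V$ constant.

For (c), let $h_t$ be the support function of $X^H(b+tG)$. On some interval $(0,t_0)$ the optimal bases are constant, and so is the union $J$ of the supports of the optimal points. The optimal set is a face of the feasible region, so
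$$h_t(\alpha)=\max_{I\in\mathcal B(z)}\langle\alpha,v_I+tw_I\rangle=\max\{\langle\alpha,x\rangle:Ax=b+tG,\ x\ge0,\ x_{J^c}=0\}.$$
The first expression is convex in $t$ and the second is concave. Hence $h_t=h_0+t\,g_z$ exactly on $[0,t_0)$, for a continuous function $g_z$. This proves convergence in $C(\mathbb S^{m-1})$.

To identify $g_z$, put $\Psi x=(\langle c,x\rangle,\langle H,x\rangle,-\langle\alpha,x\rangle)$. The lexicographic minimum of $\Psi$ on $\{x\ge0:Ax=b+tG\}$ is
$$(h_t(c),h_t(H),-h_t(\alpha))=\Psi v+t\eta,\qquad\eta=(g_z(c),g_z(H),-g_z(\alpha)).$$
If $q$ satisfies (4), then $v+tq$ is feasible for small $t$, so $\Psi q\ge_{\rm lex}\eta$. If $x_t$ attains the minimum, then $q=(x_t-v)/t$ satisfies (4) and $\Psi q=\eta$. This proves (c).

### 4.4 Part (b)

We use the saddle-point argument behind the marginal value theorem of Mills and Williams [15]. The Lagrangian $\mathcal L_\theta(x,y)=\langle c,x\rangle+\langle y,b-Ax\rangle$ is linear in $\theta$. Let $(x_t,y_t)$ be optimal at $\theta+tz$, and let $(x,y)\in X\times Y$. Then
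$$\mathcal L_{\theta+tz}(x_t,y)\le\mathcal L_{\theta+tz}(x,y_t),\qquad\mathcal L_\theta(x,y_t)\le\mathcal L_\theta(x_t,y).$$
Adding gives $\mathcal L_z(x_t,y)\le\mathcal L_z(x,y_t)$.

Given $v\in X_z$, choose $x_t\to v$. By (F1), $y_t\to y_0\in Y$ along a subsequence. Hence $\max_Y\mathcal L_z(v,\cdot)\le\mathcal L_z(x,y_0)\le\max_Y\mathcal L_z(x,\cdot)$ for all $x\in X$, which is the inclusion.

For fixed $(E,G)$, the min–max value is a finite concave function of $H$, and every minimiser $x$ is a supergradient. This function is differentiable for almost every $H$, and the minimiser is then unique. Fubini's theorem finishes the proof.

### 4.5 Part (d)

Let $N$ be the input length. Call an integer polynomial in $t$ *short* if its degree and the bit lengths of its coefficients are polynomial in $N$. By Cauchy's root bound, a nonzero short polynomial has no root in $(0,2^{-\operatorname{poly}(N)})$.

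There are strictly feasible primal and dual points of polynomial bit length. So we can choose $t_0=2^{-\operatorname{poly}(N)}$ such that, for $0<t<t_0$, condition (S) holds at $\theta+tz$ and the optimal bases are constant. Then $F(t)=\Phi_{X(\theta+tz)}(u)$ is continuous on $(0,t_0)$.

Let $S$ be the support of the maximiser defining $F(t)$. That point lies in the relative interior of the face of the feasible region given by $x_{S^c}=0$, and this whole face is optimal. So it is the orthogonal projection of $u$ onto
$$\{x:(A+tE)x=b+tG,\ x_{S^c}=0\}.$$
Choose a maximal independent set of these equations and apply Cramer's rule. This shows that, for each $t$, $F(t)$ is the value of one of finitely many ratios of short polynomials.

Decrease $t_0$, keeping it of the form $2^{-\operatorname{poly}(N)}$, so that on $(0,t_0)$ no denominator vanishes and no two distinct ratios meet. By continuity, $F$ equals a single ratio $P/Q$ there. Since $F$ is bounded, we may cancel powers of $t$ and assume $|Q(0)|\ge1$. Decreasing $t_0$ once more gives $|Q|\ge\frac12$, and so $|F'|,|F''|\le2^{\operatorname{poly}(N)}$ on $[0,t_0)$.

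By Lemma 5 with $V_j=V$, we have $F(0)=\Phi_{X_z}(u)$ and $F'(0)=\gamma_z(u)$. Thus $F(t)$ and $(F(2t)-F(t))/t$ have the required accuracy at $t=2^{-\ell-\operatorname{poly}(N)}$. Each value of $F$ is found exactly by one linear program and one convex quadratic program, both solvable in polynomial time [16]. ∎

## 5. Proof of Theorem 2

Identifying active constraints through an error bound is an idea of Facchinei, Fischer and Kanzow [17]. Selection of constraints and box constraints are used for the optimal value in [4] and [5]. The critical value in (c) follows the approach of [7].

### Step 1: $(\hat B,\hat R)=(B,R)$ with probability tending to one

By duality,
$$X\times Y=\{(x,y):x\ge0,\ Ax=b,\ A^\top y\le c,\ \langle c,x\rangle\le\langle b,y\rangle\},$$
and this set is nonempty. Uniformly over the solutions of (5), the violation of this system is $O(\tau^2)+O_P(r_n^{-1}\tau^{-1})=O_P(\tau^2)$. By (F3), all these solutions have $x_i=O_P(\tau^2)=o_P(\tau)$ for $i\notin B$.

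Conversely, fix $(x^0,y^0)\in X\times Y$ with $x^0_B>0$. Its residuals at $\theta_n$ are $O_P(r_n^{-1})=o_P(\tau^2)$, so it satisfies (5) with probability tending to one. Hence $\mathbb P(\hat B=B)\to1$.

Each of the finitely many population Gram determinants is either zero or a positive constant. Each is estimated with error $O_P(r_n^{-1})=o_P(\tau)$. Hence $\mathbb P(\hat R=R)\to1$.

We work on this event. If $B=\emptyset$, then $X=\hat X_n=\{0\}$ and there is nothing to prove. Otherwise discard the coordinates outside $B$ and the rows outside $R$, also in $E$ and $G$. Write $M=A_{R,B}$ and $\bar b=b_R$. Because $X$ is a face of the feasible region,
$$X=\{x\ge0:Mx=\bar b\}.$$
This system has full row rank, a positive solution and a bounded solution set. So it satisfies (S) for every cost vector.

### Step 2: part (a)

Let $0<t_j\to0$ and $(E_j,G_j)\to(E,G)$. Put
$$M_j=M+t_jE_j,\qquad \bar b_j=\bar b+t_jG_j,\qquad K_j=\{x\ge0:M_jx=\bar b_j\}.$$
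By (F1), the $K_j$ are uniformly bounded and their limit points lie in $X$. Each positive $x\in X$ is the limit of the points $x+M_j^\top(M_jM_j^\top)^{-1}(\bar b_j-M_jx)$, which eventually lie in $K_j$. Positive points are dense in $X$, so $K_j\to X$.

For $\pi=\Pi_Xu$ and $\alpha=u-\pi$, the point $\pi$ maximises $\langle\alpha,\cdot\rangle$ on $X$. The dual optimal set of that program is
$$\Lambda(u)=\{\lambda:M^\top\lambda\ge\alpha,\ \langle\lambda,\bar b\rangle\le\langle\alpha,\pi\rangle\}\ne\emptyset.$$
For $\lambda\in\Lambda(u)$ and $x\ge0$, concavity gives
$$\psi_u(x)\le\Phi_X(u)+\langle\alpha,x-\pi\rangle\le\Phi_X(u)+\langle\lambda,Mx-\bar b\rangle. \tag{8}$$
The same inequality holds for $K_j$, with $M_j,\bar b_j$ and the corresponding dual sets $\Lambda_j(u)$.

Let $u_j\to u$, $x_j=\Pi_{K_j}u_j$ and $\pi_j=\Pi_Xu_j$. Both sequences tend to $\pi$. Apply (8) for $K_j$ at $x=\pi_j$, and for $X$ at $x=x_j$. For any $\lambda_j\in\Lambda_j(u_j)$ and $\lambda_j^0\in\Lambda(u_j)$, this gives
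$$\langle\lambda_j,G_j-E_j\pi_j\rangle\le\frac{\Phi_{K_j}(u_j)-\Phi_X(u_j)}{t_j}\le\langle\lambda_j^0,G_j-E_jx_j\rangle.$$
By (F1), the $\lambda_j$ are bounded and their limit points lie in $\Lambda(u)$. The system defining $\Lambda(u)$ has a fixed matrix and a right-hand side continuous in $u$. By (F3), we can therefore make $\lambda_j^0$ converge to any prescribed point of $\Lambda(u)$. It follows that the quotient tends to
$$\min_{\lambda\in\Lambda(u)}\langle\lambda,G-E\pi\rangle.$$
By complementary slackness, $\Lambda(u)$ consists of the $\lambda$ with $M^\top\lambda\ge\alpha$ and equality on the support of $\pi$. Linear programming duality then identifies this minimum with $\tilde\gamma_z(u)$. The convergence is locally uniform because $u_j\to u$ was arbitrary. Lemma 4 completes (a).

### Step 3: part (b)

Since $X$ contains a positive point, the entropy maximiser is positive. It is characterised by
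$$x=\exp(M^\top\lambda-\mathbf 1),\qquad Mx=\bar b.$$
The Jacobian of $\lambda\mapsto M\exp(M^\top\lambda-\mathbf 1)$ at the solution is $M\operatorname{diag}(x^\circ)M^\top$, which is positive definite. By the implicit function theorem, the maximiser is a smooth function of $(M,\bar b)$ near the true value. The delta method gives (b).

### Step 4: part (c)

The map $\mathsf T$ is jointly continuous, and $\hat X_n\to X$ in probability. So the conditional law of $\mathsf T(Z^*,\hat X_n)$ converges weakly, in probability, to the law of $\mathsf T(Z,X)$. Hence $\hat q_n$ converges in probability to the $(1-\varepsilon)$-quantile of that law.

Write $Z_n=(E_n,G_n,H_n)$. For $x\in X$ we have $r_n(b_n-A_nx)=G_n-E_nx$. Thus $X\subseteq C_n$ exactly when $\mathsf T(Z_n,X)\le\hat q_n$. By Slutsky's lemma, this event has limiting probability $1-\varepsilon$.

For $x\in C_n$, (F3) gives, with constants independent of $x$ and $n$,
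$$d(x,X)\le Cr_n^{-1}\big(\hat q_n+|Z_n|(1+|x|)\big)\le C'r_n^{-1}\big(\hat q_n+|Z_n|+|Z_n|\,d(x,X)\big).$$
With probability tending to one, the last term can be absorbed into the left side. So $\sup_{x\in C_n}d(x,X)=O_P(r_n^{-1})$. The other half of the Hausdorff bound follows from $C_n\supseteq\hat X_n$ and (a). ∎

## 6. Proof of Theorem 3

We reduce from MAX CUT, which is NP-complete for unweighted graphs [18]. The input is a graph $(\mathcal V,\mathcal E)$ and an integer $1\le J\le|\mathcal E|$. It is a *yes* instance if some cut has at least $J$ edges. Put $s=|\mathcal V|+|\mathcal E|$. By adding isolated vertices, we may assume that $s$ is large.

We build a polytope that depends on one capacity $\kappa$. Its projection onto the edge variables moves with $\kappa$ exactly on yes instances. We then magnify those variables. Hardness of containment problems for network polyhedra goes back to McCormick [19].

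### 6.1 The gadget

Orient the edges and let $D$ be the signed vertex–edge incidence matrix. Define
$$P_\kappa=\{(f,a,a'):\ f\in[-1,1]^{\mathcal E},\ \ a,a'\in\mathbb R_+^{\mathcal V},\ \ a'-a=Df,\ \ \mathbf 1^\top a=\kappa\}.$$
Since $\mathbf 1^\top D=0$, every point of $P_\kappa$ also satisfies $\mathbf 1^\top a'=\kappa$.

**Lemma 6.** Let $\kappa,\kappa'\in(J-1,J)$.

1. On a no instance, each point of $P_\kappa$ can be moved into $P_{\kappa'}$ by keeping $f$ fixed and changing each of $a$ and $a'$ by $|\kappa-\kappa'|$ in $\ell_1$ norm.
2. On a yes instance, the projections of $P_\kappa$ and $P_{\kappa'}$ onto $f$ have Hausdorff distance at least $|\kappa-\kappa'|/\sqrt s$.

*Proof.* For $S\subseteq\mathcal V$ put $\sigma_S=D^\top\mathbf 1_S$. Its entries lie in $\{0,\pm1\}$, and exactly $\operatorname{cut}(S)$ of them are nonzero. Let
$$\varphi(f)=\sum_v(Df)_v^+=\sum_v(Df)_v^-=\max_S\langle\sigma_S,f\rangle.$$
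For $f$ in the cube, the points of $P_\kappa$ above $f$ are given by
$$a=(Df)^-+\eta,\qquad a'=(Df)^++\eta,\qquad\eta\ge0,\quad\mathbf 1^\top\eta=\kappa-\varphi(f).$$
So the projection of $P_\kappa$ is $\{f\in[-1,1]^{\mathcal E}:\varphi(f)\le\kappa\}$.

On a no instance, $\varphi\le J-1$ on the cube. Rescaling $\eta$ proves the first claim.

On a yes instance, take $S$ with $\operatorname{cut}(S)\ge J$. On the projection we have $\langle\sigma_S,f\rangle\le\kappa$. The point $f=\kappa\sigma_S/\operatorname{cut}(S)$ lies in the cube. The vector $DD^\top\mathbf 1_S$ is nonnegative on $S$ and nonpositive off $S$, so this point has $\varphi(f)=\langle\sigma_S,f\rangle=\kappa$.

Thus the support function of the projection at $\sigma_S$ equals $\kappa$, and likewise for $\kappa'$. Since $|\sigma_S|\le\sqrt s$, the second claim follows. ∎

From now on $\kappa=J-\frac12$. We also use the following consequence of (F4):
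$$|\omega(\xi)-\omega(\xi')|\le\chi(A)|\xi-\xi'|. \tag{9}$$

### 6.2 General programs

Let $U=2^{s^d}$, where $d$ is a constant chosen below. Use the nonnegative variables $y^\pm=U(\mathbf 1\pm f)$, $a$ and $a'$, with zero cost and the equations
$$y^++y^-=2U\mathbf 1,\qquad a'-a-U^{-1}Dy^+=-D\mathbf 1,\qquad\mathbf 1^\top a=\kappa .$$
The matrix $A_0$ of this system has full row rank, and the feasible set is bounded. Taking $f=0$ and $a=a'=\kappa\mathbf 1/|\mathcal V|$ gives a positive solution. So (S) holds.

Let $\omega_0$ be the function $\omega$ of this system, and let $e$ be the unit vector of the last equation. Lemma 6 gives
$$\omega_0(\zeta e)\le2|\zeta|\quad\text{(no)},\qquad\omega_0(\zeta e)\ge U|\zeta|/\sqrt s\quad\text{(yes)}. \tag{10}$$

By Cramer's rule and Hadamard's inequality, we can compute an integer $Q\ge s^2\chi(A_0)$ with $\log Q\le s^{d+O(1)}$. Our instance is obtained by multiplying the first $s$ equations by $Q$. Its length satisfies $N\le s^{d+O(1)}$, where the $O(1)$ does not depend on $d$.

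Write $G=(G',\zeta)\sim N(0,I_{s+1})$. Then $\omega(G)=\omega_0(G'/Q,\zeta)$. By (9), this differs from $\omega_0(\zeta e)$ by at most $|G'|/s^2$. With probability $1-O(1/s)$, that error is at most $1$ and $1/s\le|\zeta|\le s/4$. On this event, for large $s$,
$$\omega(G)\le s\quad\text{(no)},\qquad\omega(G)\ge U/s^2\quad\text{(yes)}.$$
Take $\beta=s$. If $d$ is large in terms of $\delta$, then $U/s^3>2^{N^{1-\delta}}$ for large $s$. This proves the gap in class (a). The deterministic claim follows from (10) with $\xi=e$.

### 6.3 Optimal transport

Let $\nu=s^d$, and let $M$ be a mass chosen below. The sources and sinks, with unnormalised masses, are as follows.

* For each $v\in\mathcal V$ there is a sink $v$ of mass $\deg v+J$ and a source $v'$ of mass $J$.
* For each edge of the graph, the sinks at its two ends are joined by a path of $2\nu$ arcs. Its interior alternates between $\nu$ new sources and $\nu-1$ new sinks, each of mass $2$.
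* There are sources $o,\ell'$ of masses $M+\kappa,\ M$, and sinks $o',\ell$ of masses $M+\kappa,\ M$. Call these four points *heavy* and all others *light*.

The cost is $0$ on the path arcs and on the arcs
$$o\to v,\qquad v'\to v,\qquad v'\to o',\qquad o\to\ell,\qquad \ell'\to o'.$$
It is $1$ on all other pairs. The number of points is $p=(2\nu-1)|\mathcal E|+2|\mathcal V|+4$, so $s\le p\le4\nu s$. Each side has total mass $2M+M_0$, where $M_0=2\nu|\mathcal E|+J|\mathcal V|+\kappa$. Set $M=p^4M_0$.

Normalising the masses does not change $\omega$, because the optimal set is positively homogeneous in $b$. After one redundant equation is deleted, (S) holds, since the product plan is positive. The constraint matrix is totally unimodular. So each $A_I^{-1}$ has entries in $\{0,\pm1\}$, and $\chi(A)\le p$.

**The optimal plans.** A plan of cost zero must have the following form.

* The arcs $o\to\ell$ and $\ell'\to o'$ carry $M$.
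* The path of an edge $e$ carries $1+f_e$ and $1-f_e$ alternately, starting from the end where $D$ has entry $+1$.
* The arcs $o\to v$, $v'\to o'$ and $v'\to v$ carry $a_v$, $a'_v$ and $J-a'_v$.

Balance at $v$ reads $a'_v-a_v=(Df)_v$. Balance at $o$ reads $\mathbf 1^\top a=\kappa$. The constraint $J-a'_v\ge0$ is automatic, because $a_v'\le\kappa<J$. Hence the optimal plans correspond exactly to the points of $P_\kappa$.

Let $\xi^1=e_o-e_{\ell'}$ and $\xi^2=e_{o'}-e_\ell$, and put $\xi=\zeta_1\xi^1+\zeta_2\xi^2$. Perturb the masses by $t\xi$, with $t$ small. This replaces $\kappa$ by $\kappa+t(\zeta_1+\zeta_2)$ and changes the two forced flows by $-t\zeta_1$ and $-t\zeta_2$. Each $f_e$ occurs on $2\nu$ arcs. Lemma 6 therefore gives
$$\omega(\xi)\le4(|\zeta_1|+|\zeta_2|)\quad\text{(no)},\qquad\omega(\xi)\ge\sqrt{2\nu/s}\;|\zeta_1+\zeta_2|\quad\text{(yes)}. \tag{11}$$

**The noise.** On a sampled side with probability vector $\mu$, the limit $G$ is centred Gaussian with covariance $\operatorname{diag}(\mu)-\mu\mu^\top$. On an unsampled side it is zero. Put $\zeta_1=-G_{\ell'}$ and $\zeta_2=-G_\ell$. These are independent centred Gaussians of variance at most $1/4$. Also $\operatorname{Var}\zeta_1\ge2/9$, because $\ell'$ has normalised mass in $[\frac13,\frac12]$.

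The remainder $G-\xi$ vanishes at $\ell$ and $\ell'$, and equals $G$ at the light points. At each of $o$ and $o'$ it equals minus the sum of $G$ over the light points on that side. On each side, the light points have total normalised mass at most $M_0/(2M)$. Hence
$$\mathbb E|G-\xi|^2\le 2M_0/M=2p^{-4}.$$
By (9) and Markov's inequality, $|\omega(G)-\omega(\xi)|\le1$ with probability at least $1-2p^{-2}$.

With probability $1-O(1/s)$ we also have $|\zeta_1+\zeta_2|\ge1/s$ and $|\zeta_1|+|\zeta_2|\le s/8$. On these events, for $d\ge4$ and large $s$, (11) gives
$$\omega(G)\le s\quad\text{(no)},\qquad\omega(G)\ge\sqrt\nu/s^2\quad\text{(yes)}.$$
Take $\beta=s$. For an integer $d>4/\delta$ and large $s$,
$$\sqrt\nu/s^3=s^{d/2-3}>(4s^{d+1})^{1/2-\delta}\ge p^{1/2-\delta}.$$
The construction has polynomial size, so this proves the gap in class (b). The deterministic claim follows from (11) with $\xi=\xi^1$. ∎
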